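\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}
\title{Beyond the Test-Mass Limit: Binary Black-Hole Phasing\\
in Cubic Gravity through 6.5PN Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inspiral-merger-ringdown waveforms in cubic gravity currently rely on test-mass fluxes extrapolated to comparable masses. Here we remove this extrapolation for the inspiral. For nonspinning, quasicircular binaries in the parity-even theory, we derive the complete first-order correction to the gravitational-wave phase through 6.5 post-Newtonian (PN) order, exactly in the mass ratio. The bulk interaction reduces to a squared jerk and a Hessian determinant, which yields the 6PN flux for arbitrary masses. The leading dephasing occurs at 4PN order and receives equal contributions from the two horizons, however unequal their masses. Absorption by the secondary is therefore a leading-order correction in extreme mass-ratio inspirals, and we obtain it in closed form in the strong field. We also determine the effective-one-body radial potential through 6PN order. At equal masses, its leading correction is half that of the existing model.
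\end{abstract}
\maketitle

\noindent\emph{Introduction}---Higher-curvature corrections to General Relativity (GR) grow as the black-hole mass decreases, which makes stellar-mass binaries their natural laboratory~\cite{Endlich,CanoRuiperez}. These binaries typically have comparable masses. The most accurate information about their radiation comes instead from the regime in which one body is a test mass.

For parity-even cubic gravity, Yang \emph{et al.}~\cite{Yang,YangMTF} computed the strong-field fluxes of an extreme mass-ratio inspiral (EMRI), included the tidal response of the secondary, and built an effective-one-body (EOB) model from the result. They pointed out that its extrapolation to comparable masses was untested. Analytical results cover separate parts of the problem. The Love numbers~\cite{CanoLove} and their worldline coefficients~\cite{Wang} produce a 5PN effect. The conservative dynamics is known to third post-Minkowskian (PM) order~\cite{TwoPM,WG}. The flux at infinity is known through 6PN order for a structureless test mass~\cite{CFMR}. An earlier 6PN flux for arbitrary masses~\cite{Huber} kept only the leading PM terms and does not reproduce that limit. Most recently, Silva~\cite{Silva} computed the electric absorption coefficients and observed that they affect the phase at 4PN order.

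In this Letter we obtain every term of the phase that is linear in the coupling, from 4PN through 6.5PN order, for any mass ratio. This requires the bulk contribution to the radiation of two finite masses, the magnetic absorption coefficient, and the evolution of both horizons. We find that finite-mass-ratio terms nearly double the 6PN coefficient at equal masses. We also identify one leading-order effect missing from the EMRI calculation of Ref.~\cite{Yang} and one incorrect mass factor in its EOB model. The derivations are given in the Supplemental Material (SM).

We set $G=c=1$ and write $M=m_1+m_2$, $\eta=m_1m_2/M^2$, $X_A=m_A/M$, and $Y_A=1-X_A$. The orbital frequency $\Omega$ defines $x=v^2=(M\Omega)^{2/3}$.

\vspace{0.2cm}
\noindent\emph{Bulk and tidal interactions}---The conservative part of the effective action is
\begin{align}
S={}&\frac1{16\pi}\int d^4x\sqrt{-g}\,\big(R+\lambda\,\mathcal I\big)\nonumber\\
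&+\sum_A\int d\tau_A\Big(-m_A+\frac{c^A_E}{2}E_{ab}E^{ab}+\frac{c^A_B}{2}B_{ab}B^{ab}\Big),
\label{action}
\end{align}
where $\mathcal I=R_{\mu\nu}{}^{\rho\sigma}R_{\rho\sigma}{}^{\alpha\beta}R_{\alpha\beta}{}^{\mu\nu}$, and $E_{ab}$ and $B_{ab}$ are the tidal fields. For black holes, $c_E^A=28\lambda m_A/3$ and $c_B^A=-20\lambda m_A/3$~\cite{CanoLove,Wang,Yang}. Our $\lambda$ is the $\lambda_{\rm ev}l_c^4$ of Ref.~\cite{Yang}, and $\zeta=\lambda/M^4$. We work to first order in $\lambda$, which requires $|\lambda|\ll m_A^4$ for both holes.

On a Newtonian field, $\mathcal I$ is a total derivative. Its first nonvanishing contribution can be written in terms of the Newtonian potential $U$ and the accelerations $\bm a_A$ alone:
\begin{equation}
L_{\rm bulk}=-12\lambda\sum_Am_A|\dot{\bm a}_A|^2+\frac{21\lambda}{2\pi}\int d^3x\,U\det(\partial_i\partial_jU).
\label{Lbulk}
\end{equation}
This holds for arbitrary orbits and in the presence of an external tidal field, so it also determines the radiative moments. For two bodies with separation $r\bm n$, we find
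\begin{align}
L_{\rm bulk}&=-12\lambda\sum_Am_A|\dot{\bm a}_A|^2-\frac{8\lambda m_1m_2(m_1^2+m_2^2)}{r^7},\label{L2}\\
\delta I_{ij}&=-168\lambda\,m_1m_2M\,\frac{n^{\langle i}n^{j\rangle}}{r^4}.\label{dI}
\end{align}
Here, $\delta I_{ij}$ is the explicit correction to the mass quadrupole, and angle brackets denote the symmetric trace-free part.

For circular orbits, the bulk terms change the flux by $(448\eta-1136)\zeta x^6/3$ in units of $\mathcal F_N=32\eta^2x^5/5$. Adding the tidal response of both holes~\cite{VFH,BV,HFB} gives the binding energy $E=-M\eta x\hat E/2$ and the flux at infinity $\mathcal F_\infty=\mathcal F_N\hat{\mathcal F}$, with
\begin{align}
\delta\hat E&=\zeta x^5\Big[-168+\frac{836}{3}(1-3\eta)x\Big],\label{E}\\
\delta\hat{\mathcal F}&=\zeta x^5\Big[448-\Big(\frac{4016}{3}+1512\eta\Big)x+1792\pi x^{3/2}\Big].\label{F}
\end{align}
Throughout, $\delta$ denotes the $O(\lambda)$ part. Equation~\eqref{L2} agrees with the low-velocity 2PM term and the $\eta$-dependent 3PM term of Ref.~\cite{WG}. In the test-mass limit, Eq.~\eqref{Lbulk} reproduces the 6PN bulk flux of Ref.~\cite{CFMR} and its even-parity amplitudes for every $\ell$.

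\vspace{0.2cm}
\noindent\emph{Absorption by both horizons}---A nonspinning hole of mass $m$ in a slowly varying tidal field gains mass at the rate
\begin{align}
\frac{dm}{d\tau}={}&\frac{16m^6}{45}\Big[(1+\alpha_E\epsilon)\dot E_{ab}\dot E^{ab}+(1+\alpha_B\epsilon)\dot B_{ab}\dot B^{ab}\Big]\nonumber\\
&+\frac{16m^8}{4725}(1+\alpha_O\epsilon)\dot E_{abc}\dot E^{abc}+\cdots,
\label{heat}
\end{align}
where $\epsilon=\lambda/m^4$ and the dots are proper-time derivatives in a parallel-transported frame~\cite{Poisson}. The octupole is normalized so that $E_{abc}\to-\partial_a\partial_b\partial_cU$. The coefficients are
\begin{equation}
\alpha_E=-\frac{43}{8},\quad \alpha_B=\frac{29}{8},\quad \alpha_O=\frac{331561}{8}-4200\pi^2 .
\label{alphas}
\end{equation}
The electric values, $\alpha_E$ and $\alpha_O\simeq-7.213$, are due to Silva~\cite{Silva}. We derive $\alpha_B$ in the SM.

In GR, the power absorbed by hole $A$ is $X_A^4x^4\mathcal F_N$, which is negligible for a small secondary. The cubic correction multiplies it by $\alpha_E\zeta/X_A^4$, and the mass fraction cancels. Each horizon thus changes the flux by $\alpha_E\zeta x^4\mathcal F_N$, one PN order before the Love numbers enter.

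Beyond this order, the masses $m_A$ and spins $S_A$ must be evolved together with the orbit, as in GR~\cite{IN}. Let $z_A=d\tau_A/dt$, and let $\omega_A$ be the proper rotation rate of the tidal field seen by hole $A$. Angular-momentum balance and the first law of binary mechanics~\cite{BBL} give
\begin{equation}
\frac{dt}{d\Omega}=-\frac{\partial E/\partial\Omega}{\mathcal F_\infty+\sum_Az_A(\partial\omega_A/\partial\Omega)\,\Omega\dot S_A},
\label{balance}
\end{equation}
with $\dot m_A=\omega_A\dot S_A$. Here, dots are derivatives with respect to $t$, and the right-hand side is evaluated at the instantaneous masses and spins.

\vspace{0.2cm}
\noindent\emph{Modified inspiral phase}---We label a binary by its masses at large separation, where the spins are taken to vanish. In the stationary-phase approximation, the dominant mode has the phase $\psi=3v^{-5}(1+\cdots)/(128\eta)$, with $v=(\pi Mf)^{1/3}$. Integrating Eq.~\eqref{balance} gives our main result,
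\begin{align}
\delta\psi=\frac{3\zeta}{128\eta v^5}\Big[&\frac{430}{3}v^8\ln v+a_{10}v^{10}-\frac{1720\pi}{9}v^{11}\nonumber\\
&+a_{12}v^{12}+a_{13}v^{13}+\cdots\Big],
\label{phase}
\end{align}
where the omitted terms start at 7PN order and
\begin{align}
a_{10}={}&-5824+\Big[\frac{105683}{420}+\frac{2279}{35}\eta\Big],\nonumber\\
a_{12}={}&-\frac{31050}{7}-\frac{42080}{3}\eta+\Big[\frac{7976653049}{14224896}\nonumber\\
&-\frac{127929041}{508032}\eta+\frac{73229}{2646}\eta^2-\frac{20}{49}\alpha_O(1-2\eta)\Big],\nonumber\\
a_{13}={}&5824\pi-\pi\Big[\frac{16474713}{29120}-\frac{3054419}{21840}\eta\Big].
\label{coeffs}
\end{align}
The bracketed terms in Eq.~\eqref{coeffs}, together with the 4PN and 5.5PN terms in Eq.~\eqref{phase}, come from the horizons. The terms $-5824$ and $5824\pi$ are the familiar leading tidal effect and its tail. Numerically,
\begin{align}
a_{10}&\simeq-5572.4+65.1\eta,\nonumber\\
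a_{12}&\simeq-3872.0-14284.4\eta+27.7\eta^2,\nonumber\\
a_{13}&\simeq16519.3+439.4\eta .
\end{align}
The test-mass values of $a_{10}$ and $a_{13}$ hold to better than one percent at all mass ratios. The 6PN coefficient does not: it changes from $-3872$ at $\eta=0$ to $-7441$ at $\eta=1/4$.

\vspace{0.2cm}
\noindent\emph{EMRI limit and EOB potential}---For $m_2\ll m_1$, the tidal field of the secondary is that of a circular Schwarzschild geodesic and needs no PN expansion. Equation~\eqref{heat} then gives
\begin{equation}
\delta\dot m_2=\Omega\,\delta\dot S_2=-\frac45\,\zeta\eta^2x^9\,\frac{(1-2x)(43-115x)}{(1-3x)^{3/2}},
\label{secondary}
\end{equation}
exactly in $x$. This is $O(\zeta\eta^2)$, the order of the flux corrections in Ref.~\cite{Yang}, whose balance law includes only the horizon of the primary. By Eq.~\eqref{balance}, the term to be added to $\ln(dt/d\Omega)$ is
\begin{equation}
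-\frac{\sqrt{1-3x}\;\Omega\,\delta\dot S_2}{\mathcal F_{\rm GR}}-\frac{\delta m_2}{m_2}+\mathcal S(x)\frac{\delta S_2}{Mm_2}.
\label{missing}
\end{equation}
Here, $\mathcal F_{\rm GR}$ is the total GR test-mass flux, and $\delta m_2$ and $\delta S_2$ are the time integrals of the rates in Eq.~\eqref{secondary}. The function $\mathcal S=25x^{3/2}/4+\cdots$ is the GR coefficient of $S_2/(Mm_2)$ in $\ln(dt/d\Omega)$. All three terms are $O(\zeta\eta^0)$. At $x=1/20$, the numerator of the first has $22\%$ of the magnitude of the 5PN flux correction.

For comparable masses, Eq.~\eqref{E} fixes the EOB radial potential. In the gauge where the nongeodesic term vanishes on circular orbits,
\begin{equation}
A(u)=A_{\rm GR}(u)-56\zeta u^6+(160-312\eta)\zeta u^7+\cdots,
\label{EOB}
\end{equation}
with $u=M/R$ and $R$ the EOB radius. The model of Ref.~\cite{Yang} agrees with these coefficients as $\eta\to0$. At finite mass ratio, its leading term is instead $-56\zeta u^6(1+q)/q$, with $q=m_1/m_2\geq1$.

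The difference has two sources. The tidal field on hole 2 is generated by $m_1$ and not by $M$, which turns the factor $(1+q)/q=1/X_1$ into $X_1$. The response of hole 1 then adds $X_2$, and the sum is unity. At equal masses the earlier potential is thus too large by a factor of two. Combined with the flux in Eq.~\eqref{F}, it would replace the coefficient $-5824$ by $-9856$.

\vspace{0.2cm}
\noindent\emph{Discussion}---Equation~\eqref{phase} provides an inspiral phase for cubic gravity that involves no extrapolation in the mass ratio. It can be added directly to a frequency-domain GR model. Equations~\eqref{F}, \eqref{balance}, and \eqref{EOB} supply the corresponding EOB input, while Eq.~\eqref{missing} adds the secondary's absorption to the strong-field EMRI evolution.

Our results concern the adiabatic inspiral. A truncated PN series is not expected to be accurate near the innermost stable orbit, where the numerical fluxes of Ref.~\cite{Yang} remain necessary. We have not addressed the merger and ringdown, or holes with initial spin. Reaching 7PN order will require the next bulk correction, the octupolar Love numbers, and the horizon torque at relative 3PN order.

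\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section{Bulk Correction to the Dynamics and Radiation}

At first order in $\lambda$, the change in the reduced action is the cubic term evaluated on the GR solution~\cite{BDF}. This remains true in a weak external vacuum field, and the part linear in that field gives the radiative multipole moments~\cite{GoldbergerRothstein}. We therefore evaluate $L_{\rm bulk}=(\lambda/16\pi)\int d^3x\sqrt{-g}\,\mathcal I$ for two point masses in an external field.

Self-field singularities are treated by analytic continuation, as usual in the worldline theory. Products of two matter sources then vanish, and none of the integrals below has a pole. Any finite ambiguity would be a local worldline term $\lambda m_A^k\mathcal O$, where $\mathcal O$ contains $k+3$ derivatives. Terms with $k=1$ are linear in the source of body $A$ and are well-defined distributions. Parity and time reversal exclude conservative terms with $k=2$. Operators with $k\geq3$ first contribute at 7PN order.

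\subsection{Reduction of the cubic invariant}

We use the 1PN metric~\cite{DSX}
\begin{equation}
g_{00}=-e^{-2U},\qquad g_{0i}=-4V_i,\qquad g_{ij}=e^{2U}\delta_{ij},
\end{equation}
with $\Delta U-\ddot U=-4\pi\sigma$, $\Delta V_i=-4\pi\sigma_i$, and $\dot U+\partial_iV_i=0$. The potentials include the external field. At leading order, $(\sigma,\sigma_i,T_{ij})=\sum_Am_A(1,v_A^i,v_A^iv_A^j)\,\delta^3(\bm x-\bm y_A)$.

In the orthonormal frame of the constant-$t$ slices, define
\begin{equation}
P_{ij}=-R_{0i0j},\qquad \Sigma_{ij}=\tfrac14\epsilon_{ikl}\epsilon_{jmn}R_{klmn},\qquad \mathcal B_{ij}=\tfrac12\epsilon_{ikl}R_{kl0j}.
\end{equation}
These are the blocks of the Riemann tensor acting on bivectors, so
\begin{equation}
\mathcal I=8\big[\tr P^3+\tr\Sigma^3-3\tr(P\mathcal B^T\mathcal B)-3\tr(\Sigma\mathcal B\mathcal B^T)\big].
\end{equation}
Einstein's equations give $\Sigma_{ij}=P_{ij}-\delta_{ij}\tr P-8\pi T_{ij}$. They also show that $\tr P$ and the antisymmetric part of $\mathcal B$ are proportional to the matter sources. Eliminating $\Sigma$ removes any need for the 2PN spatial metric.

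Let $H_{ij}=\partial_i\partial_jU$, and let $\mathsf B$ be the symmetric part of $\mathcal B$, which is traceless. The terms linear in the antisymmetric part cancel between the last two traces. Using $6\det P=(\tr P)^3-3\tr P\,\tr P^2+2\tr P^3$ and $(\cof\mathsf B)_{ij}=(\mathsf B^2)_{ij}-\delta_{ij}\tr\mathsf B^2/2$, we obtain, through relative 1PN order,
\begin{equation}
\mathcal I=48\big[\det P-H_{ij}(\cof\mathsf B)_{ij}-4\pi T_{ij}H_{ik}H_{kj}\big].
\label{Ired}
\end{equation}
The slices have lapse $e^{-U}$ and extrinsic curvature $\dot U\delta_{ij}+4\partial_{(i}V_{j)}$. The Ricci and Codazzi equations then give
\begin{align}
P_{ij}&=e^{-2U}\big[H_{ij}-3\partial_iU\partial_jU+\delta_{ij}(|\nabla U|^2+\ddot U)+4\partial_{(i}\dot V_{j)}\big],\\
\mathsf B_{ij}&=\pm2\partial_{(i}\beta_{j)},\qquad \bm\beta=\nabla\times\bm V,
\end{align}
where the sign of $\mathsf B$ is immaterial.

Consider first the determinant. The matrix $C=\cof H$ obeys $\partial_iC_{ij}=0$ and $C_{ij}H_{ij}=3\det H$. Since $\sqrt{-g}=e^{2U}$,
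\begin{equation}
\sqrt{-g}\det P=(1-4U)\det H-3C_{ij}\partial_iU\partial_jU+(|\nabla U|^2+\ddot U)\tr C+4C_{ij}\partial_i\dot V_j .
\end{equation}
Both $\det H$ and the last term are divergences. In particular, the 1PN correction to $U$ is never needed. With $2\tr C=\partial_i(\partial_iU\Delta U-\partial_jUH_{ij})$, integration by parts gives
\begin{equation}
\int C_{ij}\partial_iU\partial_jU=2\int|\nabla U|^2\tr C=-3\int U\det H,\qquad
\int\ddot U\tr C\simeq-\int(H_{ij}-\delta_{ij}\Delta U)\partial_i\dot U\partial_j\dot U .
\end{equation}
Here, $\simeq$ denotes equality up to a total time derivative. The surface terms linear in an external quadrupole fall off at least as $1/|\bm x|$. Hence
\begin{equation}
\int\sqrt{-g}\det P\simeq\frac72\int U\det H-\int(H_{ij}-\delta_{ij}\Delta U)\partial_i\dot U\partial_j\dot U .
\label{detP}
\end{equation}

For the magnetic term, define the divergence-free vector $\bm w=\nabla\times\bm\beta=-\nabla\dot U+4\pi\bm\sigma$. Because $\mathsf B$ is a symmetrized gradient, $\epsilon_{lik}\partial_i\mathsf B_{km}=\pm\partial_mw_l$, and its double curl vanishes. It follows that
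\begin{equation}
\partial_i\partial_j(\cof\mathsf B)_{ij}=\epsilon_{ikl}\epsilon_{jmn}\partial_i\mathsf B_{km}\partial_j\mathsf B_{ln}=-\partial_i\partial_j(w_iw_j),
\end{equation}
and therefore
\begin{equation}
-\int H_{ij}(\cof\mathsf B)_{ij}=\int H_{ij}w_iw_j=\int H_{ij}\big(\partial_i\dot U\partial_j\dot U-8\pi\sigma_j\partial_i\dot U\big).
\label{magn}
\end{equation}
The terms $H_{ij}\partial_i\dot U\partial_j\dot U$ cancel between Eqs.~\eqref{detP} and \eqref{magn}. Equation~\eqref{Ired} thus yields
\begin{equation}
L_{\rm bulk}\simeq\frac{21\lambda}{2\pi}\int U\det H-12\lambda\int\big(\sigma|\nabla\dot U|^2+2\sigma_jH_{ij}\partial_i\dot U+T_{jk}H_{ij}H_{ik}\big).
\end{equation}
The second integral equals $\sum_Am_A|\nabla\dot U+(\bm v_A\cdot\nabla)\nabla U|^2=\sum_Am_A|\dot{\bm a}_A|^2$, which establishes Eq.~\eqref{Lbulk}. The acceleration includes the external force. We may take it to be $\ddot{\bm y}_A$, since this replacement does not change the on-shell action at $O(\lambda)$. The jerk term then affects the radiation only through the orbit.

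The absence of a Newtonian-order term also means that the bulk generates no response of order $\lambda m_A$ to a tide. The Love numbers are carried entirely by $c_{E,B}$, in agreement with Ref.~\cite{Wang}.

\subsection{Two-body Lagrangian and multipole moments}

The functional $\int U\det H$ comes from a symmetric quadrilinear form, so its variation is $4\int\delta U\det H$. For $U_A=m_A/r_A$, with $r_A=|\bm x-\bm y_A|$ and radial unit vector $\bm n_A$,
\begin{equation}
\det H[U_A]=\frac{2m_A^3}{r_A^9},\qquad C_{ij}[U_A]=\frac{m_A^2}{r_A^6}\big(3n_A^in_A^j-2\delta_{ij}\big).
\end{equation}
We use $\int U_2\Delta f=-4\pi m_2f(\bm y_2)$ and $\Delta r_1^{-7}=42r_1^{-9}$. The $m_1^3m_2$ term of $L_{\rm bulk}$ is then
\begin{equation}
\frac{42\lambda}{\pi}\int U_2\det H[U_1]=-\frac{8\lambda m_1^3m_2}{r^7}.
\end{equation}
The $m_1^2m_2^2$ term is proportional to $\int C_{ij}[U_2]\partial_iU_1\partial_jU_1$. Since $n_1^in_1^j/r_1^4=\partial_i\partial_jr_1^{-2}/8+\delta_{ij}r_1^{-4}/4$ and $C$ is divergence free, it reduces to a multiple of $\int r_1^{-4}r_2^{-6}$. This integral vanishes by the Riesz formula
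\begin{equation}
\int d^3x\,r_1^ar_2^b=\pi^{3/2}\,\frac{\Gamma(\frac{a+3}2)\Gamma(\frac{b+3}2)\Gamma(-\frac{a+b+3}2)}{\Gamma(-\frac a2)\Gamma(-\frac b2)\Gamma(\frac{a+b+6}2)}\,r^{a+b+3}.
\end{equation}
This gives Eq.~\eqref{L2}.

An external potential couples to the effective mass density $(42\lambda/\pi)\det H$. The single-body terms are scaleless and vanish, leaving $C_{ij}[U_1]\partial_i\partial_jU_2+(1\leftrightarrow2)$ in place of $\det H$. Let $h_k$ be a harmonic polynomial, homogeneous of degree $k$ in $\bm x-\bm y_1$. Then
\begin{equation}
C_{ij}[U_1]\partial_i\partial_jh_k=\frac{3k(k-1)m_1^2h_k}{r_1^8}=-\frac{k(k-1)m_1^2}{2(2k-5)}\,\Delta\frac{h_k}{r_1^6}.
\end{equation}
Expanding $x^{\langle L\rangle}$ about $\bm y_1$ and integrating by parts gives all the mass moments,
\begin{equation}
\delta I_L=\frac{84\lambda m_1^2m_2}{r^6}\sum_{k=2}^{\ell}\binom{\ell}{k}\frac{k(k-1)}{2k-5}\,y_1^{\langle L-K}(y_2-y_1)^{K\rangle}+(1\leftrightarrow2),
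\label{IL}
\end{equation}
where $L$ and $K$ are multi-indices of length $\ell$ and $k$. For $\ell>2$, power divergences at large $|\bm x|$ are removed by analytic continuation. The case $\ell=2$ is Eq.~\eqref{dI}.

On a circular orbit, with $\mu=\eta M$,
\begin{equation}
L=\frac12\mu\Omega^2r^2+\frac{\mu M}{r}-12\lambda\mu\Omega^6r^2-\frac{8\lambda\mu M^3(1-2\eta)}{r^7}.
\end{equation}
Stationarity in $r$ at fixed $\Omega$ gives $\delta r/r=(112\eta-32)\zeta x^6/3$. The on-shell correction is $\delta L=-(20-16\eta)\mu\zeta x^7$, and $E=\Omega\,dL/d\Omega-L$. Therefore
\begin{equation}
\delta\hat E_{\rm bulk}=\frac{440-352\eta}{3}\zeta x^6,\qquad
\delta\hat{\mathcal F}_{\rm bulk}=2\Big(2\frac{\delta r}{r}-168\zeta x^6\Big)=\frac{448\eta-1136}{3}\zeta x^6 .
\label{bulkEF}
\end{equation}
An external gravitomagnetic field does not appear in Eq.~\eqref{Lbulk}, so the current moments receive no bulk correction at relative order $\zeta x^5$. The mass octupole and current quadrupole are suppressed by $x$ in the flux, and their bulk corrections first matter at 7PN order.

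\subsection{Comparison with known limits}

Integrating the jerk term along a straight line with impact parameter $b_0$ and speed $v_0$ gives $-27\pi\lambda m_1m_2Mv_0/(4b_0^5)$. The part of Eq.~\eqref{L2} not proportional to $m_1m_2M$ or $m_1m_2M^2$ is $16\lambda m_1^2m_2^2/r^7$, which integrates to $256\lambda m_1^2m_2^2/(15b_0^6v_0)$. These are the corresponding low-velocity terms of the 2PM and 3PM radial actions in Ref.~\cite{WG}.

Reference~\cite{CFMR} uses $v_c^2=M/r_0$, where $r_0$ is the areal radius, so that $x=v_c^2(1-140\zeta v_c^{12}/3)$. At $\eta=0$, Eq.~\eqref{bulkEF} then gives the flux coefficient $-1136/3-700/3=-612$, as in their Eq.~(1.7). The even-parity amplitudes scale as $x^{\ell/2}$. By Eq.~\eqref{IL} and the radius shift, their fractional correction in units of $\zeta v_c^{12}$ is
\begin{equation}
\frac{84\ell(\ell-1)}{2\ell-5}-\frac{32\ell}{3}-\frac{70\ell}{3}=\frac{2\ell(43+8\ell)}{2\ell-5},
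\end{equation}
as in their Eq.~(1.4).

\section{Tidal Correction and EOB Potential}

Consider a body with mass fraction $X=1-Y$ and tidal action $\int d\tau\,(\mu_2E_{ab}E^{ab}/4+2\sigma_2B_{ab}B^{ab}/3)$. Its contributions are~\cite{VFH,BV,HFB}
\begin{align}
\delta\hat E&=-\frac{Yx^5}{XM^5}\Big\{9\mu_2+\Big[\frac{11}{2}(3+2X+3X^2)\mu_2+88\sigma_2\Big]x\Big\},\\
\delta\hat{\mathcal F}&=\frac{x^5}{XM^5}\Big\{(18-12X)(1+4\pi x^{3/2})\mu_2\nonumber\\
&\qquad\qquad+\Big[\frac{-704-1803X+4501X^2-2170X^3}{28}\mu_2+\frac{226-228X}{3}\sigma_2\Big]x\Big\}.
\end{align}
Equation~\eqref{action} corresponds to $\mu_2=56\lambda m_A/3$ and $\sigma_2=-5\lambda m_A$. Summing over both holes gives
\begin{align}
\delta\hat E_{\rm tide}&=\zeta x^5\Big[-168+\Big(132-\frac{2156}{3}\eta\Big)x\Big],\\
\delta\hat{\mathcal F}_{\rm tide}&=\zeta x^5\Big[448(1+4\pi x^{3/2})-\Big(960+\frac{4984}{3}\eta\Big)x\Big].
\end{align}
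Adding Eq.~\eqref{bulkEF} yields Eqs.~\eqref{E} and \eqref{F}.

In the EOB description, a change $\delta A$ shifts the on-shell Lagrangian at fixed $\Omega$ by $-\mu\,\delta A/[2h(A+uA'/2)^{1/2}]$, where $h=H_{\rm EOB}/M$. To the order needed, $A=1-2u$, $h=1-\eta x/2$, and $u=x(1-\eta x/3)$. For $\delta A=\zeta(A_6u^6+A_7u^7)$, this gives
\begin{equation}
\delta\hat E=\zeta x^5\Big\{3A_6+\frac{11}{3}\Big[A_7+\frac32(1-\eta)A_6\Big]x\Big\}.
\end{equation}
Matching to Eq.~\eqref{E} gives Eq.~\eqref{EOB}.

\section{Horizon Torque}

\subsection{Absorption coefficients}

An electric response $r^\ell(1+i\omega N_\ell/r^{2\ell+1})$ absorbs the power $N_\ell\dot E_L\dot E^L/[\ell!(2\ell-1)!!]$. Reference~\cite{Silva} finds $N_2=32m^6(1+\alpha_E\epsilon)/15$ and $N_3=32m^8(1+\alpha_O\epsilon)/105$. These give the electric terms in Eq.~\eqref{heat}.

For the magnetic quadrupole we use the odd-parity master equation, Eqs.~(3.13)--(3.15) of Ref.~\cite{CFMR}. It is real and depends on the frequency only through $\omega^2$. In units $m=1$, its static $\ell=2$ limit is
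\begin{equation}
(F\Psi')'=\Big[\frac6{r^2}-\frac6{r^3}+\epsilon\Big(\frac{5040}{r^8}-\frac{13104}{r^9}\Big)\Big]\Psi,\qquad
F=1-\frac2r+\epsilon\Big(\frac{108}{r^6}-\frac{176}{r^7}\Big).
\end{equation}
The horizon lies at $r_h=2-5\epsilon/8$. Direct substitution shows that the regular solution with unit tidal amplitude is
\begin{equation}
\Psi=r^3+\epsilon\Big(-\frac{240}{r^2}+\frac{656}{r^3}\Big),\qquad \Psi(r_h)=8\Big(1+\frac{29}{16}\epsilon\Big).
\end{equation}
At finite frequency, the current $\mathrm{Im}(\bar\Psi F\Psi')$ is conserved. For the ingoing solution, which behaves as $e^{-i\omega r_*}$ with $dr_*=dr/F$, it equals $-\omega|\Psi(r_h)|^2$. At large $r$, the master field and its current have their GR normalization. The low-frequency absorbed power at fixed tide is therefore proportional to $|\Psi(r_h)|^2$, and $\alpha_B=29/8$.

\subsection{Tidal field on a circular orbit}

The $O(\zeta)$ torque starts at 4PN order, so we need the GR tidal field through relative 2PN order. This extends the 1PN field of Ref.~\cite{TP} and can be assembled from published limits. We drop the label $A$ on $X$ and $Y$. In the radial, tangential, and normal triad $(\bm n,\bm t,\bm\ell)$ of hole $A$, define
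\begin{equation}
E_{tt}-E_{nn}=3Y\Omega^2e,\qquad |B_{n\ell}|=3Y\Omega^2x^{1/2}b .
\end{equation}

The regularized 2PN metric in harmonic coordinates is Poincar\'e covariant~\cite{BFP}. Once the accelerations are eliminated, it is polynomial in $m_1/r$, $m_2/r$, and the velocities. Consider an instant at which both velocities lie along $\bm t$. A boost along $\bm t$ preserves this configuration, the separation $r$, and the eigenvalues of the tidal tensors. The eigenvalues thus depend on the velocities only through the relative Lorentz factor $\Gamma$. Up to the companion's factor $YM/r^3$, the electric ones are polynomials in $m_1/r$, $m_2/r$, and $\Gamma^2-1$. The magnetic one has an additional factor $(\Gamma^2-1)^{1/2}$.

For circular orbits, with $\gamma=M/r$~\cite{Blanchet},
\begin{equation}
\gamma=x\Big[1+\Big(1-\frac\eta3\Big)x+\Big(1-\frac{65}{12}\eta\Big)x^2\Big],\qquad \Gamma^2-1=\gamma-(2+\eta)\gamma^2 .
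\end{equation}
The mass dependence is therefore restricted to
\begin{equation}
e=\Big(\frac\gamma x\Big)^3\big[1+(d_0+d_1X)\gamma+(d_2+d_3X+d_4X^2)\gamma^2\big],\qquad
b=\Big(\frac\gamma x\Big)^{7/2}\Big[1+\Big(d_5+d_6X-\frac\eta2\Big)\gamma\Big].
\end{equation}
Three known limits determine the constants.

(i) For $X=0$, the hole follows a Schwarzschild geodesic, and
\begin{equation}
e=\frac{1-2x}{1-3x},\qquad b^2=\frac{1-2x}{(1-3x)^2}.
\label{geodesic}
\end{equation}
This gives $d_0=-2$, $d_2=5$, and $d_5=-3/2$.

(ii) Let $m_B$ be the companion mass and $y=(m_B\Omega)^{2/3}$. At fixed $y$, the terms linear in $m_A/m_B$ in $m_B^2E_{nn}$, $m_B^2E_{\ell\ell}$, and $-m_B^2|B_{n\ell}|$ are, respectively~\cite{Dolan,BD},
\begin{equation}
2y^3+2y^4-\frac{19}4y^5,\qquad -y^3-\frac32y^4-\frac{23}8y^5,\qquad 2y^{7/2}+3y^{9/2}.
\end{equation}
Since $E_{tt}-E_{nn}=-2E_{nn}-E_{\ell\ell}$, they imply $\partial_Xe=-x/2+25x^2/8$ and $\partial_Xb=-x$ at $X=0$. This gives $d_1=1/2$, $d_3=401/24$, and $d_6=2/3$.

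(iii) For $X=1$, the GR horizon flux is $x^4\mathcal F_N(1+4x+172x^2/7)$~\cite{TMT}. By Eq.~\eqref{torque} below, the last factor equals $e^2+xb^2+2x^2/7$. The term linear in $x$ agrees automatically, and the quadratic term gives $d_4=-187/14$.

We thus have
\begin{align}
e&=1+\Big(1-\frac X2+X^2\Big)x+\Big(3+\frac{25}8X+\frac{53}{28}X^2+\frac{X^4}3\Big)x^2,\\
b^2&=1+\Big(4-2X+\frac{10}3X^2\Big)x .
\end{align}
The redshift $z_A$ and spin-precession frequency $\Omega_A$ are~\cite{BBL}
\begin{align}
z_A&=1-\frac{3Y-\eta}2x-\Big(\frac{9Y}8+\frac{3\eta}8+\frac{Y\eta}4-\frac{5\eta^2}{24}\Big)x^2,\\
\frac{\Omega_A}{\Omega}&=\frac{3Y+\eta}2x+\Big(\frac{9Y}8+\frac{15\eta}8-\frac{5Y\eta}4-\frac{\eta^2}{24}\Big)x^2 .
\end{align}
The tidal rotation rate is then the same for both holes to this order:
\begin{equation}
\omega_A=\frac{\Omega-\Omega_A}{z_A}=\Omega\Big[1-\eta x-\Big(\frac32\eta-\frac13\eta^2\Big)x^2\Big].
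\end{equation}

\subsection{Torque and spin feedback}

Because the tidal field rotates rigidly, $dm_A=\omega_A\,dS_A$. The invariants in Eq.~\eqref{heat} are
\begin{equation}
\dot E_{ab}\dot E^{ab}=18Y^2\Omega^4\omega_A^2e^2,\qquad
\dot B_{ab}\dot B^{ab}=18Y^2\Omega^4\omega_A^2xb^2,\qquad
\dot E_{abc}\dot E^{abc}=\frac{540Y^2\Omega^6x^2}{M^2},
\end{equation}
where the last is needed only at leading order. For a nonspinning hole, with $\epsilon=\zeta/X^4$, we obtain
\begin{equation}
\Omega\dot S_A=\mathcal F_Nx^4X^4\,\frac{z_A\omega_A}{\Omega}\Big[(1+\alpha_E\epsilon)e^2+(1+\alpha_B\epsilon)xb^2+\frac27(1+\alpha_O\epsilon)X^2x^2\Big].
\label{torque}
\end{equation}
As $X\to0$, we have $z_A=\sqrt{1-3x}$ and $\omega_A=\Omega$ exactly. The octupole and all other corrections to Eq.~\eqref{heat} are suppressed by powers of $X$. Inserting Eq.~\eqref{geodesic} then gives Eq.~\eqref{secondary}.

At finite mass ratio, the spin that the hole acquires reacts back on the torque. For a slowly spinning hole, the factor $(1+\alpha_E\epsilon)\omega_A$ is replaced by~\cite{Silva}
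\begin{equation}
(1+\alpha_E\epsilon)\,\omega_A-\Big(1-\frac{19}4\epsilon\Big)\frac{S_A}{4m_A^3}.
\end{equation}
The leading integral of Eq.~\eqref{torque} is $S_A=\eta M^2X^4(1+\alpha_E\epsilon)v^7/7$. The bracket in Eq.~\eqref{torque} therefore gains the 2PN term $-\eta Xx^2(1-81\epsilon/8)/28$. The complete $O(\zeta)$ torque is
\begin{equation}
\Omega\,\delta\dot S_A=\zeta\mathcal F_Nx^4\,\frac{z_A\omega_A}{\Omega}\,W_A,\qquad
W_A=\alpha_Ee^2+\alpha_Bxb^2+\Big(\frac27\alpha_OX^2+\frac{81}{224}\eta X\Big)x^2 .
\label{dtorque}
\end{equation}

The remaining effects lie beyond 6.5PN order. Magnetic-octupole absorption, corrections of order $(m\omega)^2$, and absorption nonlinear in the tide are each suppressed by $x^3$ relative to Eq.~\eqref{dtorque}. The 2.5PN radiation-reaction part of the tidal field is odd under time reversal. It is therefore in quadrature with the conservative part and does not change $e^2$ at linear order. For the same reason, the dissipative induced quadrupole changes neither $|I_{22}|^2$ nor the relation between orbital angular momentum and frequency at linear order. Other products of two absorption effects start at 8PN order.

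\section{Balance Law and Accumulated Phase}

Let $L_{\rm orb}(\Omega,m_A,S_A)$ be the orbital angular momentum. The first law~\cite{BBL} reads
\begin{equation}
d(M+E-\Omega L_{\rm orb})=-L_{\rm orb}\,d\Omega+\sum_A(z_A\,dm_A+\Omega_A\,dS_A).
\end{equation}
It implies $\partial_\Omega E=\Omega\,\partial_\Omega L_{\rm orb}$, $\partial L_{\rm orb}/\partial m_A=-\partial_\Omega z_A$, and $\partial L_{\rm orb}/\partial S_A=-\partial_\Omega\Omega_A$. Angular-momentum balance, $d(L_{\rm orb}+S_1+S_2)/dt=-\mathcal F_\infty/\Omega$, then becomes
\begin{equation}
\dot\Omega\,\partial_\Omega E=-\mathcal F_\infty-\sum_A\Omega\dot S_A\big(1-\partial_\Omega\Omega_A-\omega_A\partial_\Omega z_A\big).
\end{equation}
Since $z_A\omega_A=\Omega-\Omega_A$, the last factor is $z_A\partial_\Omega\omega_A$, which gives Eq.~\eqref{balance}.

We write $dt/dv=5M(\mathcal T+\delta\mathcal T)/(32\eta v^9)$, where $M$, $\eta$, and $v$ refer to the initial masses. The GR energy and flux~\cite{Blanchet} give
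\begin{align}
\hat{\mathcal F}_{\rm GR}&=1-\Big(\frac{1247}{336}+\frac{35}{12}\eta\Big)v^2+4\pi v^3+\cdots,\\
\mathcal T&=1+t_1v^2-4\pi v^3+\cdots,\qquad t_1=\frac{743}{336}+\frac{11}4\eta,\\
\mathcal K\equiv\frac{\mathcal T}{\hat{\mathcal F}_{\rm GR}}&=1+\Big(\frac{995}{168}+\frac{17}3\eta\Big)v^2-8\pi v^3
+\Big(\frac{30400075}{1016064}+\frac{16999}{672}\eta+\frac{2477}{144}\eta^2\Big)v^4\nonumber\\
&\quad-\Big(\frac{17705}{336}+\frac{241}{12}\eta\Big)\pi v^5+\cdots .
\end{align}
There are three contributions to $\delta\mathcal T$.

\subsection{Binding energy and flux at infinity}

Equations~\eqref{E} and \eqref{F} give
\begin{equation}
\delta\mathcal T_1=\frac{\partial_x(x\,\delta\hat E)}{\hat{\mathcal F}_{\rm GR}}-\mathcal K\,\delta\hat{\mathcal F}
=\zeta\Big[-1456v^{10}-\Big(3105+\frac{29456}3\eta\Big)v^{12}+5824\pi v^{13}\Big].
\end{equation}

\subsection{Horizon torques}

By Eq.~\eqref{dtorque}, the horizon term in the denominator of Eq.~\eqref{balance} changes by $\zeta\mathcal F_Nx^4\mathcal H$, where $\mathcal H=\sum_A(\omega_A\partial_\Omega\omega_A/\Omega)z_A^2W_A$. The required factors are
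\begin{align}
\frac{\omega_A\partial_\Omega\omega_A}{\Omega}&=1-\frac83\eta x-\Big(5\eta-\frac{25}9\eta^2\Big)x^2,\\
\sum_Az_A^2e^2&=2+2(1-\eta)x+\Big(\frac{419}{21}-\frac{787}{42}\eta+\frac23\eta^2\Big)x^2,\\
\sum_Az_A^2b^2&=2+\frac{19-14\eta}3x .
\end{align}
With Eq.~\eqref{alphas}, they give
\begin{equation}
\mathcal H=-\frac{43}4+\Big(-\frac72+\frac{473}{12}\eta\Big)x
+\Big[-\frac{590}7+\frac{32983}{224}\eta-\frac{559}9\eta^2+\frac27\alpha_O(1-2\eta)\Big]x^2 .
\end{equation}
The contribution $\delta\mathcal T_2=-\zeta v^8\mathcal K\mathcal H$ is therefore
\begin{align}
\frac{\delta\mathcal T_2}{\zeta}={}&\frac{43}4v^8+\Big(\frac{45137}{672}+\frac{43}2\eta\Big)v^{10}-86\pi v^{11}\nonumber\\
&+\Big[\frac{1734010585}{4064256}-\frac{717121}{8064}\eta+\frac{13631}{576}\eta^2-\frac27\alpha_O(1-2\eta)\Big]v^{12}
-\Big(\frac{798947}{1344}-\frac{1591}{16}\eta\Big)\pi v^{13}.
\end{align}

\subsection{Accumulated masses and spins}

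Integrating Eq.~\eqref{dtorque} along the GR inspiral from $v=0$ gives
\begin{align}
\delta S_A&=\zeta\eta M^2\Big(\frac{\alpha_E}7v^7+\frac{s_A}9v^9-\frac{2\pi\alpha_E}5v^{10}\Big),\\
\delta m_A&=\zeta\eta M\Big(\frac{\alpha_E}{10}v^{10}+\frac{s_A-\eta\alpha_E}{12}v^{12}-\frac{4\pi\alpha_E}{13}v^{13}\Big),
\end{align}
where $s_A=\alpha_E(t_1+1/2+5X^2/2)+\alpha_B$. The response to $\delta m_A$ follows from $dt/d\Omega\propto M^{1/3}\mathcal T/(m_1m_2)$ at fixed $\Omega$. The response to $\delta S_A$ follows from the standard spin-orbit energy and flux through 3PN order~\cite{Blanchet}. Together they give
\begin{align}
\delta\mathcal T_3={}&\sum_A\frac{\delta m_A}{m_A}\Big\{-1+\frac X3+\Big[\frac{11}4\eta(1-2X)-Yt_1\Big]v^2+4\pi\Big(1-\frac{4X}3\Big)v^3\Big\}\nonumber\\
&+\sum_A\frac{\delta S_A}{Mm_A}v^3\Big\{\frac{25}4+\frac{19}6X+\Big(\frac{8349}{224}+\frac{319}9X-\frac34\eta+\frac{17}4X\eta\Big)v^2-\pi\Big(\frac{149}6+13X\Big)v^3\Big\}.
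\end{align}
Performing the sums,
\begin{align}
\frac{\delta\mathcal T_3}{\zeta}={}&-\Big(\frac{4773}{1120}+\frac{731}{140}\eta\Big)v^{10}
-\Big(\frac{57783323}{1693440}+\frac{63388151}{725760}\eta+\frac{259591}{60480}\eta^2\Big)v^{12}\nonumber\\
&+\Big(\frac{313427}{10920}+\frac{55169}{1365}\eta\Big)\pi v^{13}.
\end{align}

\subsection{Fourier phase}

The stationary phase obeys $d^2\psi/d\Omega^2=2\,dt/d\Omega$. A term $\zeta\tau_nv^n$ in $\delta\mathcal T$ therefore contributes $40\tau_nv^n/[(n-5)(n-8)]$ to the bracket in Eq.~\eqref{phase}. For $n=8$, it contributes $40\tau_8v^8\ln v/3$, up to a shift of the coalescence time. Applying this rule to $\delta\mathcal T_1+\delta\mathcal T_2+\delta\mathcal T_3$ gives Eqs.~\eqref{phase} and \eqref{coeffs}.

\end{document}
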